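# Ray and glory scattering by deformed black holes: uniform high-frequency asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametrized black holes allow departures from the Schwarzschild geometry to be studied without choosing a theory of gravity. Their scattering cross sections are known numerically, and are interpreted with geodesic and glory approximations whose errors have not been controlled. We determine the high-frequency behavior of the exact massless scalar amplitude for static Johannsen-Psaltis black holes with arbitrarily many deformation parameters and one nondegenerate light ring. Away from rainbow angles, we prove that the amplitude is a coherent sum over infinitely many null geodesics. The error is $O(1/M\omega)$ relative to the envelope of this sum, uniformly from the forward divergence to the backward glory. In the backward direction we obtain an expansion to all orders, with an explicit first correction. It follows that the classical cross section is the frequency average of the exact one, and that the ratio of the exact glory peak to the standard glory formula has no high-frequency limit, even for Schwarzschild. For the one-parameter family with $-8<\epsilon\le40$, we prove that there are no rainbows and that the glory impact parameter decreases with $\epsilon$. Both properties fail for large $\epsilon$.

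## I. Introduction

Waves scattered by a black hole (BH) probe the geometry near its light ring, where deviations from general relativity could be appreciable. Johannsen and Psaltis (JP) described such deviations by a sequence of parameters added to a standard BH metric [1].

Magalhães, Leite and Crispino [2] computed the scalar scattering cross section of static JP BHs (JPBHs) numerically, for one parameter $\epsilon$ and selected frequencies. They found that the cross section oscillates about the classical one and that the glory impact parameter decreases with $\epsilon$. They also found that the backward peak oscillates about the glory formula of Matzner et al. [3]. Absorption has since been computed for rotating Johannsen BHs [4].

The semiclassical description goes back to Ford and Wheeler [5], and Berry made it uniform at the glory [6]. That rays with several windings should be included for BHs is an old observation [7,8], and their glory intensities are sometimes simply added [9]. Regge pole sums give exact representations and useful approximations for Schwarzschild [10,11]. To our knowledge, none of these high-frequency approximations comes with a proved error estimate.

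Rigorous ray expansions are known for nontrapping short-range potentials [12]. With trapping, they are known for finitely many rays [13] and at a potential maximum [14], and Ingremeau summed infinitely many rays for distorted plane waves under hyperbolic trapping [15]. These results do not cover a BH, which combines a long-range field, a horizon, infinitely many rays and an axial caustic.

We prove the ray and glory expansions in this setting (Theorem 2). Their leading terms have the forms proposed in Refs. [5,6]. Our contributions are the uniform error estimates, the expansion of the glory peak to all orders, and the consequences for the cross sections and their dependence on the deformation. The main difficulty is that the usual WKB and stationary phase corrections diverge at the critical impact parameter, where the rays accumulate. We show that the power divergences cancel at every order, so that all windings can be summed.

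Section II specifies the spacetimes and Sec. III the geodesic quantities. In Sec. IV we expand the $S$ matrix and its Fourier transform. Section V contains the results and Sec. VI our final remarks. We set $G=c=M=1$.

## II. Non-Schwarzschild spacetime

The static JP line element is

$$ds^2=h\left(f\,dt^2-\frac{dr^2}{f}\right)-r^2d\Omega^2,\qquad f=1-\frac2r,\qquad h=1+\sum_{n\ge2}\frac{\epsilon_n}{r^n}.\tag{1}$$

We assume that the series converges for $r>r_1$, with some $r_1<2$, and that $h>0$ for $r\ge2$. The one-parameter family has only $\epsilon_3=\epsilon>-8$. Define

$$x=r+2\ln(r/2-1),\qquad W=\frac{fh}{r^2}.$$

Our standing hypothesis is that there is a single nondegenerate light ring:

**(H)** $dW/dr$ has exactly one zero $r_c>2$, and this zero is simple.

Theorem 1 verifies (H) for the entire one-parameter family. We write

$$b_c=W(r_c)^{-1/2},\qquad \beta=b_c^2\sqrt{-W_{xx}(r_c)/2}.$$

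Thus $\beta$ is the Lyapunov exponent of the light ring divided by its orbital frequency. For Schwarzschild, $\beta=1$.

## III. Classical approach: scattering of lightlike trajectories

A null geodesic with impact parameter $b>b_c$ turns at the outer root $x_0$ of $b^2W=1$. Its radial action and deflection angle are

$$\Phi(b)=\pi b+2\lim_{X\to\infty}\left[\int_{x_0}^X\sqrt{1-b^2W}\,dx-X\right],$$

$$\Theta(b)=-\Phi'(b)=2\int_{x_0}^\infty\frac{bW\,dx}{\sqrt{1-b^2W}}-\pi.\tag{2}$$

The full action $A=\Phi+b\Theta$ satisfies $dA=b\,d\Theta$.

The proof of Proposition 1 will show that $\Phi+4\ln b$ is analytic in $1/b$ at infinity, and that near $b_c$

$$\Phi=\alpha\ln\alpha-\alpha+B,\qquad \alpha(b_c)=0,\qquad\alpha'(b_c)=1/\beta,\tag{3}$$

with $\alpha$ and $B$ analytic. These give the familiar limits $\Theta\sim4/b$ and $\Theta=-\beta^{-1}\ln(b-b_c)+O(1)$ [16]. They also give $\Theta'<0$ near both ends, so the analytic function $\Theta$ has finitely many critical points. We call $\theta\in[0,\pi]$ a *rainbow angle* if $\cos\theta=\cos\Theta(b)$ at one of them.

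The rays scattered through $\theta$ are the solutions $b_j$ of $\cos\Theta(b)=\cos\theta$. A subscript $j$ denotes evaluation at $b_j$, and we set

$$\sigma_j=\frac{b_j}{|\Theta_j'|\sin\theta},\quad n_j=\left\lfloor\frac{\Theta_j}{2\pi}\right\rfloor,\quad s_j=-\operatorname{sgn}\Theta_j',\quad \tilde s_j=\operatorname{sgn}\sin\Theta_j.$$

The classical differential cross section is $\sum_j\sigma_j$. The rays with $\theta=\pi$ are the *glory rays*.

## IV. Partial waves approach: scattering of scalar waves

### A. Massless scalar linear perturbations

With $\lambda=l+1/2$, the radial Klein-Gordon equation is [2]

$$\psi_{xx}+(\omega^2-V)\psi=0,\qquad V=\lambda^2W+Q,\qquad Q=\frac{2f}{r^3}-\frac W4.\tag{4}$$

We impose $\psi\sim e^{-i\omega x}+\mathcal Re^{i\omega x}$ at infinity and $\psi\sim\mathcal Te^{-i\omega x}$ at the horizon. For all real $\lambda\ge1/2$, put $S=ie^{i\pi\lambda}\mathcal R$. This equals $(-1)^{l+1}\mathcal R$ for integer $l$. The scattering amplitude and the absorption cross section are

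$$g(\theta)=\frac1{i\omega}\sum_l\lambda\,S\,P_l(\cos\theta),\qquad \sigma_{\rm abs}=\frac{2\pi}{\omega^2}\sum_l\lambda\,(1-|S|^2),\tag{5}$$

and $d\sigma_{\rm sc}/d\Omega=|g|^2$. The first sum is an Abel sum, and the usual subtraction of $1$ from $S$ does not affect it for $\theta>0$.

### B. The $S$ matrix to all orders

Airy and parabolic cylinder normal forms are classical tools [17–19]. We need a version that is smooth in $b=\lambda/\omega$ and uniform up to $b=\infty$, so we include a proof.

**Proposition 1.** *Given $N$, the following hold uniformly as $\omega\to\infty$, for every sufficiently small $\delta>0$.*

*(a) For $b\le b_c-\delta$, $S=O(\omega^{-N})$.*

*(b) For $b\ge b_c+\delta$, $S=e^{i\omega\tilde\Phi}+O(\lambda^{-N})$. Here $\tilde\Phi=\Phi+\sum_{k=1}^N\omega^{-2k}\Phi_k$, the $\Phi_k$ are real analytic in $1/b\in[0,1/b_c)$, and*

$$\Phi_1=-\int_{x_0}^\infty\frac{Q\,dx}{\sqrt{1-b^2W}}+\frac{b^2}{24}\frac{d}{db}\int_{x_0}^\infty\frac{b\,W_{xx}\,dx}{\sqrt{1-b^2W}}.\tag{6}$$

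*(c) For $|b-b_c|\le3\delta$,*

$$S=\frac{e^{\pi\nu/2}\,\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\,\omega^{-i\nu}e^{i\omega\tilde B}+O(\omega^{-N}),\qquad\nu=\omega\tilde\alpha.\tag{7}$$

*Here $\tilde\alpha$ and $\tilde B$ are polynomials in $\omega^{-2}$ whose coefficients are real analytic in $b$. Their leading coefficients $\alpha$ and $B$ satisfy Eq. (3).*

*Proof.* We call an error *negligible* if it can be made smaller than any prescribed inverse power of the large parameter by truncating our series at a high enough finite order.

For (b) and (c), introduce

$$\mu=\frac1b,\qquad\rho=\frac rb,\qquad z=\rho+2\mu\ln(\rho-2\mu)=\frac{x-2\ln(b/2)}{b}.$$

Equation (4) becomes $\psi''+(\lambda^2p-q)\psi=0$, with $p=1-b^2W$ and $q=b^2Q$. Both $p-1$ and $q$ are $\rho^{-2}$ times analytic functions of $\mu/\rho$. The equation is therefore regular at $\mu=0$, where the turning point is $\rho=1$. By compactness, it suffices to work near each $\mu_0\in[0,1/b_c]$.

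*Step 1: allowed regions.* Where $p>0$, the equation

$$P^2=\lambda^2p-q+P^{1/2}(P^{-1/2})''\tag{8}$$

has a unique formal solution $P=\lambda\sqrt p+\sum_{k\ge1}\lambda^{1-2k}P^{(k)}$. After truncation, the waves $P^{-1/2}e^{\pm i\int P}$ solve the radial equation up to an error in the potential. On any interval where $p$ has a positive lower bound, including an unbounded one, this error is negligible in $L^1$. By variation of constants, the waves and their derivatives approximate exact solutions there.

For $b\le b_c-\delta$, the same construction applies on the whole $x$ line, with large parameter $\omega$. The left-moving wave then gives (a).

*Step 2: normal forms.* Let $z_0$ be the outer zero of $p(\cdot,\mu_0)$. Put $\Pi(\zeta)=\zeta$ if it is simple, and $\Pi(\zeta)=\zeta^2/4-a$ if it is double. If $w_{\zeta\zeta}+\lambda^2\Pi w=0$, then $\zeta'^{-1/2}w(\zeta(z))$ solves the radial equation provided that

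$$\lambda^2\zeta'^2\,\Pi(\zeta)+\tfrac12\{\zeta,z\}=\lambda^2p-q,\tag{9}$$

where the braces denote the Schwarzian derivative. We solve Eq. (9) by series in $\lambda^{-2}$ for $\zeta$ and $a$.

Choose an analytic coordinate $y$ in which $p\,dz^2$ equals $y\,dy^2$ or $y^2dy^2/4$ at $\mu=\mu_0$. Work in the Banach algebra of power series with $\sum|c_k|y_0^k<\infty$, for small $y_0$, and require $\zeta_y$ to lie in it. The linearizations of the leading equation at $\zeta=y$, $a=0$ are

$$v\mapsto2yv_y+v,\qquad (v,\hat a)\mapsto\tfrac12(y^2v_y+yv)-\hat a.$$

They send $v=y^k$ to $(2k+1)y^k$ and $(k+1)y^{k+1}/2$, respectively, so both are isomorphisms. The analytic implicit function theorem solves the leading equation for $\mu$ near $\mu_0$.

Each higher order is a linear equation whose operator is close to one of these isomorphisms. Its source is analytic on a slightly smaller disk. Hence Eq. (9) can be solved to any finite order, with coefficients real analytic in $(z,\mu)$.

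*Step 3: an approximate solution.* At a simple zero take $w=\mathrm{Ai}(-\lambda^{2/3}\zeta)$, and cut it off at a fixed negative $\zeta$, where it is exponentially small.

At a double zero take $w=E(\nu,-\sqrt\lambda\,\zeta)$ with $\nu=\lambda a$. The parabolic cylinder function $E(\nu,X)$ solves $E_{XX}+(X^2/4-\nu)E=0$. As $X\to+\infty$ it satisfies [20, §12.14]

$$E(\nu,X)\sim\sqrt{\tfrac2X}\,e^{i\phi},\qquad E(\nu,-X)\sim i\sqrt{\tfrac2X}\left[\sqrt{1+e^{2\pi\nu}}\,e^{-i\phi}-e^{\pi\nu}e^{i\phi}\right],\tag{10}$$

where $\phi=X^2/4-\nu\ln X+\pi/4+\frac12\arg\Gamma(\frac12+i\nu)$. Thus $w$ is purely left-moving on the left of the barrier.

Step 1 also applies to the model equations. It extends their asymptotic forms, to all orders, down to a small fixed $|\zeta|=\zeta_1$, uniformly for small $a$. Equation (8) is covariant under the transformation (9). By uniqueness, the model form $P\,d\zeta$ therefore pulls back to $P\,dz$ up to a negligible error.

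We can thus use cutoffs near $|\zeta|=\zeta_1$ to join $\zeta'^{-1/2}w$ to the waves of Step 1. After normalization, we obtain a function $\psi_*$ that satisfies the scattering boundary conditions with some reflection coefficient $\mathcal R_*$.

*Step 4: the error.* Suppose that $v''+Uv=0$, where $U$ first decreases and then increases, and $U>U_0>0$ at both ends of the interval. The energy $\mathcal E=|v'|^2+U|v|^2$ has derivative $U'|v|^2$, so it is bounded by the larger of its end values, $\mathcal E_0$. This bounds $v$ where $U\ge U_0$, and $v'$ where $U\ge0$. Where $U<0$, the function $|v|^2$ is convex. Hence

$$\sup|v|\le\sqrt{\mathcal E_0}\left(U_0^{-1/2}+\operatorname{length}\{U<U_0\}\right).$$

By (H), $V$ has a single peak for large $\lambda$. Flux conservation gives $\mathcal E_0\le4\omega^2$, and the set $\{V>\omega^2/2\}$ has length $O(b)$. Therefore $\psi=O(\lambda)$.

The same argument bounds the normalized parabolic cylinder solution by $O(\lambda)$, and the normalized Airy solution is $O(\lambda^{1/6})$. The residual of $\psi_*$ is thus negligible in $L^1$. The Wronskian identity

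$$2i\lambda(\mathcal R_*-\mathcal R)=\int\psi\,\bigl[\psi_*''+(\lambda^2p-q)\psi_*\bigr]\,dz$$

shows that $\mathcal R_*-\mathcal R$ is negligible.

*Step 5: the phases.* The asymptotic phase of the Airy function is $\pi/4$ plus a series in half-integer powers of $\zeta$. The pullback of this series is the primitive of $P$ that contains only half-integer powers of $z-z_0(\mu)$, which is the finite part (f.p.) integral. Up to a negligible error, $S$ is therefore unimodular with phase

$$\pi\lambda-4\omega\ln(b/2)+2\lim_{Z\to\infty}\left[\mathrm{f.p.}\!\int_{z_0}^ZP\,dz-\lambda Z\right].$$

Near $z_0$ the finite part is half a contour integral, so the coefficients in the bracket are analytic in $\mu$, including at $\mu=0$. The leading term of the phase is $\omega\Phi$. Equation (8) gives

$$P^{(1)}=-\frac{q}{2p^{1/2}}-\frac{p''}{8p^{3/2}}+\frac{5p'^2}{32p^{5/2}}.$$

Up to a total derivative, this is $-q/(2p^{1/2})-p''/(48p^{3/2})$. Together with $\partial_b[b(1-b^2W)^{-1/2}]=(1-b^2W)^{-3/2}$, it gives Eq. (6) and proves (b).

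At the double zero, Eq. (10) and $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$ give the reflection factor

$$-i(2\pi)^{-1/2}e^{\pi\nu/2}\,\Gamma(\tfrac12+i\nu)\,\lambda^{-i\nu}.$$

The remaining phases come from regions without turning points. They are real series in odd powers of $\lambda$ with analytic coefficients, which proves Eq. (7).

Finally, the invariance of $\sqrt p\,dz$ between the two turning points gives, for $b>b_c$,

$$\alpha=\frac1\pi\int\sqrt{b^2W-1}\,dx=\frac{b-b_c}{\beta}+O\bigl((b-b_c)^2\bigr).$$

The same invariance beyond the outer turning point gives Eq. (3), because

$$2\int_{2\sqrt a}^{\zeta}\sqrt{y^2/4-a}\,dy=\tfrac12\zeta^2-2a\ln\zeta+a\ln a-a+o(1)\qquad(\zeta\to\infty).\qquad\square$$

### C. Rays with arbitrarily many windings

Let $\chi_0$ be a smooth cutoff supported in $|b-b_c|<3\delta$ and equal to $1$ for $|b-b_c|\le2\delta$. Let $\chi_1=1-\chi_0$ for $b>b_c$, and $\chi_1=0$ otherwise. Define $\tilde S$ as $\chi_0$ times the approximation (c) plus $\chi_1$ times the approximation (b). We can make $S-\tilde S$ smaller than any prescribed inverse power of $\omega+\lambda$, so we may use $\tilde S$ in Eq. (5).

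Consider the Abel-regularized integral

$$I(T)=\int b\,\tilde S\,e^{i\omega bT}\,db.$$

**Proposition 2.** *Fix $N$, and construct $\tilde S$ to a high enough order. Uniformly for all $T\neq0$ outside a fixed neighborhood of the critical values of $\Theta$,*

$$I(T)=\sqrt{\frac{2\pi}\omega}\sum_{\Theta(b_j)=T}\frac{b_j\,e^{i\omega A_j+i\pi s_j/4}}{|\Theta_j'|^{1/2}}\sum_{k=0}^{N-1}\frac{C_k(b_j)}{\omega^k}+O\bigl(\omega^{-N-1/2}T^{-2}\bigr).\tag{11}$$

*The $C_k$ are the stationary phase coefficients of $\int b\,e^{i\omega(\tilde\Phi+bT)}db$. In particular, $C_0=1$ and*

$$C_1=i\left[\Phi_1+\frac{\Theta''}{2b\,\Theta'^2}+\frac{\Theta'''}{8\,\Theta'^2}-\frac{5\,\Theta''^2}{24\,\Theta'^3}\right].\tag{12}$$

*As $T\to+\infty$, each amplitude $b|\Theta'|^{-1/2}C_k$ and each of its $T$ derivatives is bounded by a polynomial in $T$ times $e^{-\beta T/2}$. On the branch $b\to\infty$, these amplitudes are $T^{-2}$ times smooth functions of $T\ge0$.*

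*Proof.* We use the uniform form of the stationary phase theorem [21, Theorems 7.7.1 and 7.7.5]. Its remainders are bounded by finitely many derivatives of the amplitude. The constants are uniform if the derivatives of the phase are bounded and its gradient is at least a fixed multiple of the distance to the critical point. We include the corrections to $\Phi$, $\alpha$ and $B$ in the amplitudes, which are then smooth in $1/\omega$.

*The part with $\chi_1$.* The derivative of the phase is $T-\Theta(b)$. For large $|T|$, repeated integration by parts gives any power of $(\omega|T|)^{-1}$. For bounded $T$ away from zero, ordinary stationary phase applies. It also applies for small $|T|$ on any bounded range of $b$.

For small $|T|$ and large $b$, put $b=y/|T|$, which produces the factor $T^{-2}$. Up to a constant, the phase is $\pm y-4\ln y$ plus a smooth function of $|T|/y$. Its derivative with respect to $\ln y$ is $\pm y-4+O(1/b)$. This has size $1+y$, except near $y=4$ when $T>0$. Stationary phase near $y=4$, and integration by parts in $\ln y$ elsewhere, are therefore uniform in $T$.

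*The part with $\chi_0$.* Euler's integral gives

$$\frac{e^{\pi\nu/2}\,\Gamma(\frac12+i\nu)}{\sqrt{2\pi}}\,\omega^{-i\nu}=\sqrt{\frac\omega{2\pi}}\,e^{i\pi/4}\int_{-\infty}^\infty e^{t/2}\,e^{i\omega(\tilde\alpha t-e^t)}\,dt.$$

Use $\alpha$ as the integration variable in place of $b$. Take $\delta$ so small that $|\tilde\alpha|<1/2$ and $\beta/2<db/d\alpha<2\beta$.

For $t\ge0$ we can integrate by parts in $t$. That region, separated by a smooth cutoff, contributes a function of $b$ that is negligible with all its derivatives. Its Fourier transform is negligible and decays faster than $T^{-2}$. What remains is

$$\omega^{1/2}\iint F\,e^{i\omega\Psi}\,d\alpha\,dt,\qquad\Psi=B(\alpha)+T\,b(\alpha)+\alpha t-e^t.\tag{13}$$

Here $F$ has compact support in $\alpha$ and vanishes for $t\ge1$. Each of its derivatives is bounded by a polynomial in $t$ times $e^{t/2}$. By Eq. (3), the critical points of $\Psi$ are given by $\alpha=e^t$ and $\Theta(b)=T$.

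Suppose that $T$ is large and negative, or that $T$ is bounded and $t$ is large and negative. Then $|\Psi_\alpha|\ge c(|T|+|t|)$, and integration by parts in $\alpha$ gives an admissible remainder. For bounded $T$ this leaves a compact region, where ordinary stationary phase applies.

For large positive $T$, split the integral with a smooth cutoff in $t/T$ into the regions $t\ge-\beta T/4$ and $t\le-\beta T/8$. In the first, $\Psi_\alpha\ge\beta T/4-O(1)$, and we obtain any power of $(\omega T)^{-1}$. In the second, replace $t$ by

$$y=t+\frac{B(\alpha)-B(0)+T\,[b(\alpha)-b_c]}{\alpha}.$$

This substitution is smooth and has unit Jacobian. It gives

$$\Psi=B(0)+Tb_c+\alpha y-e^t.$$

Every $(\alpha,y)$ derivative of $e^t$ is bounded by a polynomial in $T$ times $e^{-\beta T/8}$. Up to a constant, the phase is thus arbitrarily close, with all its derivatives, to the fixed nondegenerate form $\alpha y$. The derivatives of the amplitude are exponentially small in $T$ and decay rapidly in $y$.

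Stationary phase therefore holds with constants independent of $T$. The remainder in Eq. (13) is $O(\omega^{-N-1/2}e^{-cT})$ for some $c>0$. The critical point has $t=-\beta T+O(1)$, so the factor $e^{t/2}$ gives the stated bounds on the coefficients and their derivatives.

*The coefficients.* It suffices to identify them at fixed $T$. Performing the $t$ integral first then reproduces the expansion (b), since both expansions approximate $S$ at each fixed $b>b_c$ near $b_c$. For an integral $\int v\,e^{i\omega\phi}db$, the first relative correction is

$$\frac i\omega\left[\frac{v''}{2v\phi''}-\frac{v'\phi'''}{2v\phi''^2}-\frac{\phi''''}{8\phi''^2}+\frac{5\phi'''^2}{24\phi''^3}\right].$$

Setting $v=b$ and $\phi''=-\Theta'$, and including the factor $e^{i\Phi_1/\omega}$, gives Eq. (12). $\square$

Equation (12) displays the first of the cancellations. As $b\to b_c$, one has $\Phi_1\sim\beta/[24(b-b_c)]$, and the other terms together have the opposite pole.

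## V. Results

### A. Classical limit

**Theorem 1.** *(a) Hypothesis (H) holds for every $\epsilon>-8$ in the one-parameter family, and for every JPBH with all $\epsilon_n\le0$.*

*(b) Suppose that all $\epsilon_n\le0$, or that $-8<\epsilon\le40$ in the one-parameter family. Then $\Theta'<0$, so there are no rainbows. Within either family, the impact parameter of the ray with any given deflection is strictly decreasing in each parameter.*

*(c) In the one-parameter family with $\epsilon>0$, every solution of $\Theta(b)=\pi$ satisfies $b\ge(4\pi)^{-5/3}\epsilon^{1/3}$. For large $\epsilon$, the function $\Theta$ has at least two critical points.*

*Proof.* Put $u=1/r$, denote $u\,d/du$ by a dot, and set

$$m=\dot h/h,\qquad k=2u/f,\qquad D=\dot W/W=2+m-k.$$

Then $\dot k=k(1+k)$. In the one-parameter family, $\dot m=m(3-m)$. If all $\epsilon_n\le0$, then $m\le0$ and $\dot m\le2m-m^2$.

(a) We have $D=2$ at $u=0$, and $D\to-\infty$ at the horizon. For nonpositive parameters, $\dot D<0$ everywhere. In the one-parameter family, $\dot D=-2(m^2+m+3)<0$ at every zero of $D$. In both cases the zero is unique and simple.

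(b) The substitution $b\sqrt W=\sin\gamma$ in Eq. (2) gives

$$\Theta+\pi=2\int_0^{\pi/2}G\,d\gamma,\qquad G=\frac{2\sqrt{h/f}}{D}.$$

Direct differentiation yields

$$\frac{\dot G}{G}=\frac{\mathcal N}{2D},\qquad\mathcal N=m^2+2m-2\dot m+k^2+4k,$$

$$\left.\frac{\partial\ln G}{\partial\epsilon_n}\right|_W=-\frac{u^n}{2hD^2}\bigl[\mathcal N+D\,(2n-2-3m+k)\bigr].\tag{14}$$

At fixed $\gamma$, $u$ decreases with $b$. It therefore suffices to show that $\mathcal N$ and the bracket in Eq. (14) are positive outside the light ring. For nonpositive parameters, this follows from the inequalities for $m$ and $\dot m$ above.

For $0<\epsilon\le40$, we have $\mathcal N=k^2+4k-(4m-3m^2)$. If $u\ge1/8$, then $k^2+4k\ge13/9>4/3\ge4m-3m^2$. If $u\le1/8$, then $m\le3\epsilon u^3<2u\le k$. In both cases $\mathcal N>0$.

For $n=3$, the bracket equals

$$\frac{2}{fh}\left[4-6u+\epsilon u^3(24u-5)\right].$$

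This is positive for $5/24\le u<1/2$. For $u<5/24$ it is positive because $4-6u>11/4$ and $5\epsilon u^3<2$.

(c) Let $u_0$ be the turning point and $w=\epsilon u_0^3$. Then

$$\Theta+\pi=2\int_0^1\frac{(1+wy^3)\,u_0\,dy}{\sqrt{W(u_0)-W(u_0y)}}\ge\frac{2(1+w/4)}{\sqrt{1+w}}\ge\frac{\sqrt{1+w}}2.$$

If $\Theta=\pi$, this gives $1+w\le16\pi^2$. The lower bound follows from $b\ge\epsilon^{1/3}w^{-1/3}(1+w)^{-1/2}$.

Now fix a small $w>0$ and let $\epsilon\to\infty$. Then $u_0\to0$, and

$$\Theta\to2\int_0^1\frac{(1+wy^3)\,dy}{\sqrt{1-y^2+w(1-y^5)}}-\pi=-\frac43w+O(w^2)<0.$$

Since $\Theta\to+\infty$ at $b_c$ and $\Theta\to0^+$ at infinity, $\Theta$ has a negative minimum and a positive local maximum. $\square$

The decrease of the glory impact parameter observed in Ref. [2] is thus proved for $-8<\epsilon\le40$. By (c), it cannot persist for all $\epsilon$.

### B. Semiclassical limit

Suppose that $\theta>0$ and that $[\theta,\pi]$ contains no rainbow angle. Each glory ray $j$ then continues to two rays, with deflections $\Theta_j\pm(\pi-\theta)$. Denote their actions by $A_j^\pm$ and their classical cross sections by $\sigma_j^\pm$, and put

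$$\xi_j=\tfrac12(A_j^++A_j^-),\qquad\eta_j=\tfrac12(A_j^+-A_j^-).$$

**Theorem 2.** *Consider a JPBH satisfying (H), and let $\omega\to\infty$.*

*(a) On any compact subset of $[0,\pi)$ without rainbow angles, uniformly for $\theta\ne0$,*

$$g(\theta)=-\sum_j(-1)^{n_j}\sqrt{\sigma_j}\;e^{i\omega A_j+i\pi(s_j+\tilde s_j)/4}+O\!\left(\frac1{\omega\theta^2}\right).\tag{15}$$

*(b) Uniformly on any interval $[\theta_0,\pi]$ with $\theta_0>0$ and without rainbow angles,*

$$\begin{aligned}g(\theta)={}&-\sum_{\text{glory}}(-1)^{n_j}\sqrt{\frac{\pi\omega\eta_j}2}\;e^{i\omega\xi_j+i\pi s_j/4}\Bigl[\Bigl(\sqrt{\sigma_j^+}+\sqrt{\sigma_j^-}\Bigr)J_0(\omega\eta_j)\\&+i\Bigl(\sqrt{\sigma_j^+}-\sqrt{\sigma_j^-}\Bigr)J_1(\omega\eta_j)\Bigr]+O\!\left(\frac{\omega^{-1/2}}{\sqrt{1+\omega(\pi-\theta)}}\right),\end{aligned}\tag{16}$$

*where the terms are extended to $\theta=\pi$ by continuity.*

*(c) If $\pi$ is not a rainbow angle, then for every $N$,*

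$$g(\pi)=-\sqrt{2\pi\omega}\sum_{\text{glory}}(-1)^{n_j}\frac{b_j\,e^{i\omega A_j+i\pi s_j/4}}{|\Theta_j'|^{1/2}}\sum_{k=0}^{N-1}\frac{C_k(b_j)}{\omega^k}+O\bigl(\omega^{1/2-N}\bigr),\tag{17}$$

*with $C_0=1$ and $C_1$ given by Eqs. (6) and (12).*

*All the sums over rays converge exponentially.*

In Eqs. (15) and (16), the error is $1/\omega$ times the envelope of the leading term. For the BHs of Theorem 1(b), the two formulas together cover all of $0<\theta\le\pi$.

*Proof.* We write the Mehler-Dirichlet formula as

$$P_l(\cos\theta)=\frac1{i\pi}\int_\theta^{2\pi-\theta}\frac{e^{i\lambda\varphi}\,d\varphi}{\sqrt{2(\cos\theta-\cos\varphi)}}.$$

Inserting it in Eq. (5) and applying Poisson summation gives, up to a negligible error,

$$g(\theta)=-\frac\omega\pi\sum_{n\in\mathbb Z}(-1)^n\int_\theta^{2\pi-\theta}\frac{I(\varphi+2\pi n)\,d\varphi}{\sqrt{2(\cos\theta-\cos\varphi)}}.\tag{18}$$

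If rainbow values of $\varphi$ lie inside the interval, we first remove small neighborhoods of them with a fixed smooth cutoff. These neighborhoods stay away from the endpoints, so they contribute less than any inverse power of $\lambda$ to $P_l$. Since $\tilde S$ is supported in $\lambda\ge c\,\omega$, their contribution to $g$ is negligible. Proposition 2 applies on the rest of the interval.

*Part (c).* At $\theta=\pi$, Eq. (18) becomes $g(\pi)=-\omega\sum_n(-1)^nI((2n+1)\pi)$. The remainders in Eq. (11) are summable, which gives Eq. (17).

For the other two parts, take $N=2$. The remainders in Eq. (11) sum to $O(\omega^{-5/2}\sin^{-2}(\varphi/2))$, and so contribute $O(\omega^{-3/2}\theta^{-2})$ to $g$. We may treat each branch of rays separately, because the amplitudes and their derivatives are exponentially summable.

*Part (a).* On each branch $dA/d\varphi=b>b_c$, so only the endpoints of Eq. (18) contribute. A smooth amplitude at the lower or upper endpoint acquires the factor

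$$\sqrt{\frac{\pi}{2\omega b\sin\theta}}\;e^{\pm i\pi/4}\,\bigl[1+O(1/\omega)\bigr].$$

This proves Eq. (15) for $\theta$ bounded away from zero.

Now let $\theta$ be small. On the branch $b\to\infty$, put $\varphi=\theta e^y$. Then $dA/dy=4+O(\varphi)$. The amplitude is $\theta^{-2}e^{-y}(e^{2y}-1)^{-1/2}$ times a function with bounded $y$ derivatives. The endpoint expansion is therefore uniform, with error $O(\omega^{-1}\theta^{-2})$.

On all other branches $b$ is bounded. If $\omega\theta\ge1$, rescale the distance from the endpoint by $\theta$. The large parameter becomes $\omega\theta$, and the error is $O(\theta^{-1/2}/\omega\theta)$. If $\omega\theta\le1$, the contribution to Eq. (18) is $O(\omega^{1/2}\ln(1/\theta))$ and the ray term is $O(\theta^{-1/2})$. Each of these quantities is $O(\omega^{-1}\theta^{-2})$ in its range.

*Part (b).* Put $\vartheta=\pi-\theta$ and $\varphi=\pi+\tau$. On the branch through a glory ray, substitute $A(\tau)=\xi+\eta w$ with $w=\cos\gamma$. For $v=b|\Theta'|^{-1/2}$, this gives

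$$\int_{-\vartheta}^{\vartheta}\frac{v\,e^{i\omega A}\,d\tau}{\sqrt{2(\cos\tau-\cos\vartheta)}}=e^{i\omega\xi}\int_0^\pi H(w)\,e^{i\omega\eta w}\,d\gamma,$$

$$H=\frac vb\sqrt{\frac{[A(\vartheta)-A(\tau)]\,[A(\tau)-A(-\vartheta)]}{2(\cos\tau-\cos\vartheta)}}.$$

The factors $\vartheta\pm\tau$ cancel under the root, so $H$ is smooth in $(\tau,\vartheta)$, including at $\vartheta=0$. Since $\partial_w=(\eta/b)\partial_\tau$ and $\eta$ is comparable to $\vartheta$, we have $\partial_w^kH=O(\vartheta^k)$. The end values are $H(\pm1)=\sqrt{\eta\,\sigma^\pm}$.

Write $H=H_0+H_1w+(1-w^2)H_2(w)$ with constants $H_0$ and $H_1$. The first two terms integrate to $\pi[H_0J_0(\omega\eta)+iH_1J_1(\omega\eta)]$, which gives the main term of Eq. (16). After one integration by parts, the third becomes

$$\frac i{\omega\eta}\int_0^\pi\bigl[(1-w^2)H_2'-wH_2\bigr]e^{i\omega\eta w}\,d\gamma.$$

Here $H_2$ and its derivatives are $O(\vartheta^2)$. Any integral over $\gamma$ of a smooth amplitude against $e^{i\omega\eta\cos\gamma}$ is $O((1+\omega\eta)^{-1/2})$. This bounds both the third term and the contribution of $C_1/\omega$ by the stated error. $\square$

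### C. Cross sections

#### 1. Absorption

Proposition 1 also supplies an error estimate for the sinc approximation and its higher harmonics, which were obtained formally from Regge poles [22].

**Corollary 1.** *Under (H),*

$$\sigma_{\rm abs}=\pi b_c^2+\frac{2\pi\beta b_c}{\omega}\sum_{n\ge1}(-1)^n\frac{\sin(2\pi n\,\omega b_c)}{\sinh(\pi n\beta)}+O(\omega^{-2}).$$

*Proof.* Put $\lambda_c=\omega b_c$. Near $b_c$, Eq. (7) gives $1-|S|^2=(1+e^{2\pi\nu})^{-1}$ up to a negligible error, with

$$\nu=\frac{\lambda-\lambda_c}{\beta}+O\!\left(\frac{1+(\lambda-\lambda_c)^2}{\omega}\right).$$

Keeping only the first term changes the transmission probability by $O(\omega^{-1}e^{-c|\lambda-\lambda_c|})$. By parts (a) and (b) of Proposition 1, the sum in $\sigma_{\rm abs}$ is therefore $\sum_l\lambda\operatorname{Prob}(Y>\lambda)+O(1)$. Here $Y$ is a logistic random variable with mean $\lambda_c$ and scale $\beta/2\pi$.

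For $Y>0$, the sum $\sum_{\lambda<Y}\lambda$ is half the square of the integer nearest to $Y$. Almost everywhere, it equals

$$\frac{Y^2}2+Y\sum_{n\ge1}\frac{(-1)^n\sin2\pi nY}{\pi n}+O(1).$$

Now take the mean, using $\langle\sin2\pi nY\rangle=\pi n\beta\,\sin(2\pi n\lambda_c)/\sinh(\pi n\beta)$. $\square$

#### 2. Scattering

Suppose that $\Theta'<0$ everywhere, as in Theorem 1(b). Label the glory rays by $\Theta(b_n)=(2n+1)\pi$, with $n\ge0$. The standard glory formula [3] assigns to the backward peak the value $2\pi\omega b_0^2/|\Theta_0'|$. Define

$$q_n=\frac{b_n}{b_0}\left|\frac{\Theta_0'}{\Theta_n'}\right|^{1/2}>0.$$

**Corollary 2.** *(a) For every $0<\theta<\pi$,*

$$\lim_{\omega_0\to\infty}\frac1{\omega_0}\int_{\omega_0}^{2\omega_0}|g(\theta)|^2\,d\omega=\sum_j\sigma_j.$$

*(b) The ratio of the exact backward peak to the standard glory value is*

$$\frac{|g(\pi)|^2}{2\pi\omega b_0^2/|\Theta_0'|}=\left|\sum_{n\ge0}(-1)^nq_n\,e^{i\omega(A_n-A_0)}\right|^2+O(1/\omega).\tag{19}$$

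*Its frequency average tends to $1+\sum_{n\ge1}q_n^2>1$, and the ratio itself has no limit as $\omega\to\infty$.*

*Proof.* Since $dA/d\Theta=b>0$, distinct rays have distinct actions. The cross terms in the absolutely convergent sums (15) and (17) therefore average to zero. This gives (a), Eq. (19) and the average in (b).

The gaps

$$A_{n+1}-A_n=\int_{(2n+1)\pi}^{(2n+3)\pi}b\,d\Theta$$

decrease strictly to $2\pi b_c$. Every difference of nonconsecutive actions exceeds $4\pi b_c$. For large $n$, the frequency $A_{n+1}-A_n$ thus occurs exactly once in the expanded square in Eq. (19), with coefficient $-q_nq_{n+1}\neq0$. If the ratio had a limit, its average against $e^{-i\omega(A_{n+1}-A_n)}$ would vanish. $\square$

The discrepancy at the glory peak reported in Ref. [2] therefore survives at arbitrarily high frequency. Adding the intensities of the higher windings recovers only the average.

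The first interference term in Eq. (19) is $-2q_1\cos[\omega(A_1-A_0)]$. By Theorem 1(b), $A_1-A_0$ decreases strictly with $\epsilon$, so this term also oscillates with $\epsilon$ at fixed frequency. For a rough size, Eq. (3) gives $q_{n+1}/q_n\to e^{-\pi\beta}$. Using this limit as an estimate of $q_1$ suggests a persistent modulation of about $\pm9\%$ for Schwarzschild.

## VI. Final remarks

We have derived the high-frequency scalar scattering amplitude of static JPBHs from the exact partial wave series, for any number of deformation parameters. The error estimates are uniform in the number of windings and hold up to both the forward and backward directions. At the glory peak the expansion extends to all orders.

These estimates make the comparisons of Ref. [2] precise. The geodesic cross section is the high-frequency average of the wave cross section. The one-ray glory formula is not asymptotically exact, and must be replaced by the coherent sum (16). The glory impact parameter decreases over a wide range of deformations, but eventually grows without bound.

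The results have three limitations. We have excluded spacetimes with several light rings, as well as neighborhoods of rainbow angles. We have not evaluated the constants in the remainders, so the theorems do not certify a numerical accuracy at $M\omega\sim1$. Finally, the bound $\epsilon\le40$ is only a sufficient condition, and we have not located the value of $\epsilon$ at which rainbows first appear.
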